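\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\hull}{\mathsf{hull}}

\begin{document}

\title[Virtual Joins and Amalgams]{Virtual Joins and Amalgams of Relatively Quasiconvex Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finitely many separable relatively quasiconvex subgroups of a relatively hyperbolic group have finite index subgroups that generate a relatively quasiconvex subgroup. Nothing is assumed about parabolic subgroups; this answers a question of Minasyan and Mineh. For two subgroups we obtain a presentation of the join under metric hypotheses, and a necessary and sufficient condition for virtual amalgamation in QCERF groups. Examples show that neither residual finiteness nor separability of the intersection can replace separability of the subgroups.
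\end{abstract}
\maketitle

\section{Introduction}

The combination theorem of Mart\'inez-Pedroza and Sisto~\cite{MS} amalgamates two relatively quasiconvex subgroups whose parabolic subgroups are compatible. This paper is about what happens without that hypothesis.

\begin{problem}
Given arbitrary relatively quasiconvex subgroups $Q_1,\dots,Q_n$ of a relatively hyperbolic group, decide when subgroups $Q_i'<Q_i$ generate a relatively quasiconvex subgroup, and describe the group they generate.
\end{problem}

Throughout, $G$ is a countable group, hyperbolic relative to finitely many infinite subgroups, and $\dist$ is a proper left invariant metric on $G$. The conjugates of the peripheral subgroups are the \emph{maximal parabolic subgroups}. If $P$ is one of them and $Q<G$, we write $Q_P=Q\cap P$.

\begin{theorem}\label{main}
Let $Q_1,\dots,Q_n$ be relatively quasiconvex subgroups of $G$. There is a constant $M>0$ for which the following holds. Let $H<G$, put $H_i=H\cap Q_i$, and assume that
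\begin{enumerate}
\item $H$ is generated by $H_1,\dots,H_n$, and
\item $\dist(Q_i,hQ_i)\geq M$ for every $i$ and every $h\in H\setminus Q_i$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] $H$ is relatively quasiconvex if and only if every $H_i$ is.
\item[(b)] $H$ acts without inversions on a contractible simplicial complex of dimension at most $n$. Each vertex stabilizer is conjugate in $H$ to some $H_i$, or equals $H\cap P$ for a maximal parabolic subgroup $P$. The action is cocompact if $H$ is relatively quasiconvex.
\end{enumerate}
\end{theorem}

A subset of $G$ is \emph{separable} if it is closed in the profinite topology. A \emph{virtual join} of $Q_1,\dots,Q_n$ is a subgroup $\langle Q_1',\dots,Q_n'\rangle$ with each $Q_i'$ of finite index in $Q_i$.

\begin{corollary}[Virtual Quasiconvex Join Theorem]\label{cor:join}
Let $Q_1,\dots,Q_n$ be separable relatively quasiconvex subgroups of $G$. There is a finite index subgroup $G'<G$ containing $\bigcap_i Q_i$ such that every virtual join of $Q_1,\dots,Q_n$ contained in $G'$ is relatively quasiconvex. In particular, $\langle Q_1\cap G',\dots,Q_n\cap G'\rangle$ is relatively quasiconvex.
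\end{corollary}

For two subgroups with separable intersection, quasiconvex virtual joins were constructed by Gitik~\cite{Gi} in hyperbolic groups, and under various compatibility hypotheses in~\cite{BC,MP,MS,Ya}. The strongest earlier result without compatibility is due to Minasyan and Mineh~\cite[Theorem 1.2]{MM}. It treats two finitely generated subgroups of a finitely generated group $G$ under two assumptions: $G$ is \emph{QCERF}, meaning that all its finitely generated relatively quasiconvex subgroups are separable, and the peripheral subgroups are double coset separable. They ask whether the second assumption can be dropped. Corollary~\ref{cor:join} drops it, replaces the first by separability of the given subgroups, and allows any number of subgroups. Hypothesis~(2) of Theorem~\ref{main} is condition (C2), one of the five conditions in~\cite[Theorem 3.5]{MM}.

The corollary applies to groups that are not known to be QCERF. For instance, let $G$ be a lattice in a simple linear Lie group of rank one, and let $Q_1,\dots,Q_n$ be the stabilizers of totally geodesic subspaces with finite volume quotients. They are separable by~\cite{Be}, so they have a geometrically finite virtual join.

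For two subgroups we can write down the relations of the join.

\begin{definition}
A maximal parabolic subgroup $P$ is \emph{incompatible} for $Q$ and $R$ if $Q_P\cap R_P$ has infinite index in both $Q_P$ and $R_P$.
\end{definition}

Let $Q$ and $R$ be relatively quasiconvex and let $S$ have finite index in $Q\cap R$. The incompatible subgroups form finitely many $S$-conjugacy classes (Lemma~\ref{lem:common}). Let $\mc P$ be a set of representatives.

\begin{theorem}\label{amalgam}
There is a constant $M=M(Q,R,S,\mc P,\dist)$ for which the following holds. Let $Q'<Q$ and $R'<R$, put $J_P=\langle Q'_P,R'_P\rangle$, and assume that
\begin{enumerate}
\item $Q'\cap R'=S$, and $\dist(1,g)\geq M$ for all $g\in (Q'\cup R')\setminus S$;
\item $\dist(1,gP)\geq M$ for all $P\in\mc P$ and $g\in (Q'\cup R')\setminus SP$;
\item for all $P\in \mc P$ and $g\in J_P$,
\begin{align*}
\dist(Q_P,gQ_P)&\geq M\quad\text{unless } g\in Q'_P,\\
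\dist(R_P,gR_P)&\geq M\quad\text{unless } g\in R'_P,\\
\dist(Q_P,gR_P)&\geq M\quad\text{unless } g\in Q'_PR'_P.
\end{align*}
\end{enumerate}
Then $H=\langle Q', R'\rangle$ satisfies:
\begin{enumerate}
\item[(a)] The kernel of $Q'\ast_S R'\to H$ is normally generated by the kernels of the maps $Q'_P\ast_{S_P}R'_P\to P$, for $P\in\mc P$.
\item[(b)] $H\cap Q=Q'$ and $H\cap R=R'$, and $H$ is relatively quasiconvex if and only if $Q'$ and $R'$ are.
\end{enumerate}
\end{theorem}

In the terminology of~\cite{MS}, $Q$ and $R$ have \emph{compatible parabolic subgroups} if one of $Q_P$, $R_P$ contains the other for every $P$. In that case $\mc P$ is empty, hypotheses (2) and (3) disappear, and we recover the main theorem of~\cite{MS}. Unlike the first arXiv version of that paper, we let $M$ depend on $S$, and we ask compatibility of $Q,R$ rather than of $Q',R'$. Both changes are necessary (Section~\ref{sec:last}). Hypotheses (2) and (3) are modeled on conditions (C3)--(C5) of~\cite{MM}, where no presentation is obtained. Mineh~\cite{Mn} describes the parabolic subgroups of the joins of~\cite{MM}, and amalgamates them when there is no incompatible subgroup.

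Following~\cite{MS}, say that $Q$ and $R$ can be \emph{virtually amalgamated} if $Q'\ast_{Q'\cap R'}R'\to G$ is injective for some finite index subgroups $Q'<Q$ and $R'<R$.

\begin{corollary}[Virtual Amalgam Criterion]\label{cor:criterion}
Let $G$ be finitely generated and QCERF, and let $Q$ and $R$ be finitely generated relatively quasiconvex subgroups.
\begin{enumerate}
\item $Q$ and $R$ can be virtually amalgamated if and only if $Q_P$ and $R_P$ can be virtually amalgamated for every maximal parabolic subgroup $P$. The amalgam can then be chosen relatively quasiconvex.
\item If the peripheral subgroups are double coset separable, then the conclusions of Theorem~\ref{amalgam} hold, with $S=Q\cap R$, for some finite index subgroups $Q'<Q$ and $R'<R$.
\end{enumerate}
\end{corollary}

In Gitik's theorem only $Q\cap R$ is assumed separable, and one would like to have Corollary~\ref{cor:join} under that hypothesis. This is impossible, even if one of the two subgroups is separable as well.

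\begin{theorem}\label{sharp}
There is a finitely generated, residually finite, relatively hyperbolic group containing two pairs $(Q_1,R_1)$ and $(Q_2,R_2)$ of finitely generated relatively quasiconvex subgroups such that:
\begin{enumerate}
\item $Q_1$ and $R_1$ have compatible parabolic subgroups;
\item $Q_2\cap R_2$ is trivial, and $R_2$ is cyclic and separable;
\item neither pair has a relatively quasiconvex virtual join.
\end{enumerate}
\end{theorem}

The peripheral subgroups in this example include products of free groups. We do not know whether separability of $Q\cap R$ suffices when they are abelian.

\section{Preliminaries}

\subsection{Gromov-hyperbolic Spaces}

Let $(X,\dist)$ be a connected hyperbolic graph. By a point we always mean a vertex, and $\mc N_r$ denotes the closed $r$-neighborhood. Write $(x|y)_z$ for the Gromov product. Fix an integer $\delta\geq1$ such that geodesic triangles are $\delta$-slim, so that quadrilaterals are $2\delta$-slim, and such that
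\begin{gather*}
(x|y)_z\geq\min\{(x|w)_z,(w|y)_z\}-\delta,\\
(x|y)_z\leq \dist(z,[x,y])\leq (x|y)_z+\delta .
\end{gather*}
Iterating the first inequality gives
\begin{equation}\label{eq:chain}
(x_0|x_p)_z\geq \min_i\,(x_{i-1}|x_i)_z-\delta\lceil\log_2p\rceil .
\end{equation}
A set $C$ is \emph{$\sigma$-quasiconvex} if all geodesics with endpoints in $C$ lie in $\mc N_\sigma(C)$.

The next lemma is the key to Theorem~\ref{main}. Groves and Manning~\cite[Theorem A.3]{GM23} have a related criterion for chains of quasiconvex sets that diverge linearly. Here the hypothesis involves a single scale, and the segments may be arbitrarily short.

\begin{lemma}[Bounded Multiplicity]\label{lem:mult}
Let $k\geq1$ and $K=\delta(1+\lceil\log_2(2k+1)\rceil)$. Let $\alpha=\alpha_1\cdots\alpha_m$ be a concatenation of geodesics from $x$ to $y$. Suppose that each ball of radius $4K$ meets $\alpha_i$ for at most $k$ values of $i$. Then
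\[(x|y)_z\geq\dist(z,\alpha)-K\]
for all $z\in X$. In particular, $[x,y]\subset\mc N_K(\alpha)$.
\end{lemma}
\begin{proof}
We use induction on $m$. Put $t=\dist(z,\alpha)$, and call $\alpha_i$ \emph{near} if $\dist(z,\alpha_i)<t+K$. At least one segment is near. Cut $\alpha$ into blocks, each of which is a near segment or a maximal run of segments that are not near. If $u,v$ lie on one near segment, then $(u|v)_z\geq t-\delta$. If $u,v$ are the endpoints of a run, then $(u|v)_z\geq(t+K)-K=t$ by induction.

Suppose that there are more than $k$ near segments. On the first $k+1$ of them choose points $z_1,\dots,z_{k+1}$ at distance less than $t+K$ from $z$. The part of $\alpha$ from $z_1$ to $z_j$ involves at most $2k+1$ blocks, so $(z_1|z_j)_z\geq t-K$ by~\eqref{eq:chain}. Hence
\[\dist(z_1,z_j)\leq 2(t+K)-2(t-K)=4K\]
for all $j$, contrary to the hypothesis. So there are at most $k$ near segments and at most $2k+1$ blocks, and \eqref{eq:chain} gives $(x|y)_z\geq t-K$.
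\end{proof}

The next two lemmas are standard.

\begin{lemma}[Projections]\label{lem:proj}
Let $y$ be a point of $C\subset X$ nearest to $z$. If $[x,y]\subset\mc N_\sigma(C)$, then $\dist(y,[z,x])\leq\sigma+2\delta$.
\end{lemma}
\begin{proof}
We have $\dist(z,y)\leq(x|y)_z+\delta+\sigma$. Since $(x|y)_z+(z|x)_y=\dist(z,y)$, it follows that $(z|x)_y\leq\delta+\sigma$.
\end{proof}

\begin{lemma}[Broken Geodesics]\label{lem:broken}
Let $L\geq10\delta$ and $m\geq2$. Let $\alpha_0\cdots\alpha_m$ be a concatenation of geodesics with $\dist(\alpha_{i-1},\alpha_{i+1})>L$ for $0<i<m$. Then $\dist(\alpha_0,\alpha_m)\geq L-11\delta$.
\end{lemma}
\begin{proof}
Fix $z\in\alpha_0$ and let $z_i$ be a point of $\alpha_i$ nearest to $z$. We show inductively that $\dist(z_i,\alpha_{i-1})\leq5\delta$. For $i=1$ this follows from Lemma~\ref{lem:proj}. Assume it for $i$, and let $x$ be the common endpoint of $\alpha_i$ and $\alpha_{i+1}$. By Lemma~\ref{lem:proj} there are $u,w\in[z,x]$ within $2\delta$ of $z_i,z_{i+1}$ respectively. Then $[u,x]\subset\mc N_{3\delta}(\alpha_i)$, $[w,x]\subset\mc N_{3\delta}(\alpha_{i+1})$ and $\dist(u,\alpha_{i-1})\leq7\delta$. Since $L\geq10\delta$, we have $u\notin[w,x]$. So $w\in[u,x]$ and $\dist(z_{i+1},\alpha_i)\leq5\delta$. Moreover, $\dist(z,z_{i+1})\geq\dist(u,w)-2\delta\geq L-11\delta$.
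\end{proof}

\subsection{Relatively Quasiconvex Subgroups}

From now on $X$ is the cusped space of Groves and Manning~\cite{GM08}, as extended to countable groups in~\cite[Section 4]{Hr}. It is a locally finite hyperbolic graph containing $G$, on which $G$ acts properly. We take $\dist$ on $G$ to be the induced metric. This only changes the constants $M$, because the inequalities in our hypotheses say that certain subsets of $G$ avoid a finite set.

The \emph{depth} of a point is its distance to $G$. Each maximal parabolic subgroup $P$ is the stabilizer of one combinatorial horoball $B_P$, and $P$ is transitive on the points of $B_P$ of any given depth. For a horoball $B$ and an integer $T\geq 0$, let $B^T$ be the set of points of $B$ of depth at least $T$; thus $B^0=B$. A path entering $B^T$ does so at depth $T$. Every point of positive depth lies in exactly one horoball, and $\dist(B_1^T,B_2^T)\geq2T$ for distinct horoballs $B_1,B_2$. Any two points of $B^T$ are joined within $B^T$ by two vertical geodesics and at most one edge, so $B^T$ is $2\delta$-quasiconvex.

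For $Q<G$, let $\hull(Q)$ be the union of all geodesics with endpoints in $Q$. By slimness of quadrilaterals it is $2\delta$-quasiconvex.

\begin{definition}
The subgroup $Q$ is \emph{relatively quasiconvex} if $\hull(Q)\cap G$ lies in a bounded neighborhood of $Q$.
\end{definition}

We use the following facts from~\cite{Hr}. Relative quasiconvexity is preserved by finite intersections and by commensurability, and parabolic subgroups are relatively quasiconvex. If $Q$ is relatively quasiconvex, then for each $t$ the points of $\hull(Q)$ of depth at most $t$ lie in a bounded neighborhood of $Q$.

\begin{lemma}[Bounded Intersection]\label{lem:near}
Let $Q,R$ be relatively quasiconvex, let $S$ have finite index in $Q\cap R$, let $P$ be maximal parabolic, and let $r,t\geq0$. Consider the points of $\mc N_r(\hull(Q))$ of depth at most $t$. Those in $\mc N_r(\hull(R))$ lie in a bounded neighborhood of $S$. Those in $B_P$ lie in a bounded neighborhood of $Q_P$.
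\end{lemma}
\begin{proof}
These points are boundedly close to $Q$ and $R$, respectively to $Q$ and $P$. For any two subgroups of $G$, an intersection of bounded neighborhoods lies in a bounded neighborhood of the intersection~\cite[Lemma 4.2]{MP}.
\end{proof}

Call a horoball \emph{common} if it meets both $\hull(Q)$ and $\hull(R)$.

\begin{lemma}[Common Horoballs]\label{lem:common}
Let $Q,R,S$ be as in Lemma~\ref{lem:near}.
\begin{enumerate}
\item If $Q_P$ is infinite, then $\hull(Q)$ meets $B_P^T$ for every $T$. In particular, $B_P$ is common when $P$ is incompatible.
\item The common horoballs are at uniformly bounded distance from $S$, and so they form finitely many $S$-orbits.
\item There is $\nu$ such that, whenever $B_P$ is common and $S_P$ has finite index in $Q_P$, we have $B_P\cap G\cap\mc N_{2\delta}(\hull(Q))\subset\mc N_\nu(S)$. The same holds with $R$ in place of $Q$.
\end{enumerate}
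\end{lemma}
\begin{proof}
(1) Fix $u\in B_P^{T+4\delta}$ and take $a\in Q_P$ with $\dist(u,au)$ large. A midpoint of $[u,au]$ is within $2\delta$ of $B_P^{T+4\delta}$. It is far from $[1,u]$ and $[a,au]$, and hence within $2\delta$ of $[1,a]$. So $[1,a]$ meets $B_P^T$.

(2) Let $y\in G$ be a point nearest to $1$ in a common horoball $B$. If $u\in B\cap\hull(Q)$, then $\dist(y,[1,u])\leq4\delta$ by Lemma~\ref{lem:proj}. So $y$ is within $6\delta$ of $\hull(Q)$, and likewise of $\hull(R)$. Apply Lemma~\ref{lem:near}.

(3) Apply Lemma~\ref{lem:near} to one horoball from each $S$-orbit.
\end{proof}

\section{Proof of the main theorem}

Let $K$ be the constant of Lemma~\ref{lem:mult} for $k=n+2$, and put
\[\kappa=K+2\delta,\qquad L=20\kappa,\qquad T=L+1 .\]
Choose $\mu$ so that, for every $i$, the points of $\hull(Q_i)$ of depth at most $T+2L$ lie in $\mc N_\mu(Q_i)$. Set $M=2L+2\mu+1$, and let $H$ be as in Theorem~\ref{main}.

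For $1\leq i\leq n$, the \emph{pieces of type $i$} are the sets $h\hull(H_i)$, one for each coset $hH_i$ in $H$. The \emph{pieces of type $0$} are those sets $B^T$ that meet a piece of positive type. Let $Y$ be the union of all pieces. Since the $H_i$ generate $H$, any two pieces are joined by a \emph{chain}, that is, a sequence of pieces in which consecutive ones meet.

\begin{claim}
A ball of radius $L$ whose center has depth at most $T+L$ meets at most one piece of each type. Moreover, $Y$ is $\kappa$-quasiconvex.
\end{claim}

\subsection*{Conclusion of the proof using the claim.}
Suppose that every $H_i$ is relatively quasiconvex, and let $p\in\hull(H)\cap G$. As $H\subset Y$, the point $p$ is within $\kappa$ of some $y\in Y$. The depth of $y$ is at most $\kappa<T$, so $y$ lies in a piece $h\hull(H_i)$ and is boundedly close to $hH_i\subset H$. Thus $H$ is relatively quasiconvex. The converse holds because $H_i=H\cap Q_i$. This proves~(a).

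For (b), let $\tau$ be a finite, possibly empty, set of pieces. Let $Y_\tau$ be the set of points of $Y$ within $L$ of every member of $\tau$. Let $\mc R_\tau$ be the simplicial complex of finite subsets of $Y_\tau$ of diameter at most $L$.

We first show that $\mc R_\tau$ is contractible if it is nonempty, by Rips' argument (compare~\cite[III.$\Gamma$.3.23]{BH}). Fix $y\in Y_\tau$ and a finite subcomplex, and let $x$ be a vertex of that subcomplex farthest from $y$. Suppose that $\dist(x,y)>L$. Let $w\in[x,y]$ be at distance $10\kappa$ from $x$, and let $x'\in Y$ be within $\kappa$ of $w$. For $C\in\tau$, consider a quadrilateral with vertices $x$, $y$ and nearest points to them in $C$. As $w$ is at least $10\kappa$ from both $x$ and $y$, slimness gives
\[\dist(w,C)\leq\max\{L-10\kappa+4\delta,\,4\delta\}\leq L-\kappa .\]
So $x'\in Y_\tau$. If $u$ is a vertex of the subcomplex with $\dist(u,x)\leq L$, the four point inequality gives
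\[\dist(u,w)\leq\max\{\dist(u,x)-10\kappa,\ \dist(u,y)-\dist(x,y)+10\kappa\}+2\delta .\]
The right side is at most $10\kappa+2\delta$, so $\dist(u,x')\leq L$. We may therefore homotope the subcomplex by moving $x$ to $x'$, which is closer to $y$. After finitely many moves it lies in the star of $y$, where it contracts.

The complexes $\mc R_{\{C\}}$ cover $\mc R_\emptyset$, and their finite intersections are the complexes $\mc R_\tau$. By the nerve theorem~\cite{Bj}, the complex $Z$ whose simplices are the sets $\tau$ with $Y_\tau\neq\emptyset$ is contractible. Let $Z_0$ be the subcomplex of those $\tau$ for which $Y_\tau$ contains a point of depth at most $T+L$. It contains every vertex. By the Claim its simplices have at most one vertex of each type. So $\dim Z_0\leq n$, and $H$ acts on $Z_0$ without inversions and with the stated vertex stabilizers.

We check that $Z$ deformation retracts to $Z_0$. Since $\mc R_\tau$ is connected, any two points of $Y_\tau$ are joined in $Y_\tau$ by a sequence with steps of length at most $L$. If $\tau$ is not in $Z_0$, it follows that $Y_\tau$ lies in a single set $B^T$. Then $\tau$ is in the closed star of the vertex $B^T$, and in that of no other vertex of type $0$. Now suppose that $\tau\in Z_0$ is in the star of $B^T$. Join a point of $Y_\tau$ of depth at most $T+L$ to $Y_\tau\cap\mc N_L(B^T)$ by such a sequence. Its first point in $\mc N_L(B^T)$ is either the initial point or outside $B^T$, and so has depth at most $T+L$. Hence $\tau\cup\{B^T\}\in Z_0$. Thus the star of $B^T$ meets $Z_0$ in a cone, and deformation retracts to that cone. Doing this for all pieces of type $0$ at once shows that $Z_0$ is contractible.

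Finally, suppose that $H$, and hence each $H_i$, is relatively quasiconvex. By the previous paragraph every maximal simplex $\tau$ of $Z_0$ has a vertex of positive type. So a point of $Y_\tau$ of depth at most $T+L$ is boundedly close to $H$. There are finitely many $H$-orbits of such points, and by the Claim each point lies in finitely many sets $Y_\tau$. The action is therefore cocompact. \qed

\subsection*{Proof of the Claim.}
Consider a ball of radius $L$ whose center has depth at most $T+L$. It meets at most one piece of type $0$, since $2T>2L$. If it meets $h\hull(H_i)$ and $h'\hull(H_i)$, then $\dist(hQ_i,h'Q_i)\leq2L+2\mu<M$. Hypothesis~(2) then gives $hH_i=h'H_i$.

Now let $x,y\in Y$, and let $C_1,\dots,C_m$ be a shortest chain with $x\in C_1$ and $y\in C_m$. We assert that each ball of radius $L$ meets at most $n+2$ of the $C_j$. This was just shown if the center has depth at most $T+L$. Otherwise the ball lies in some $B^T$. If it meets a member of the chain, then $B^T$ is a piece. Since the chain is shortest, two members meeting $B^T$ have indices differing by at most $2$. So the ball meets at most three members.

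Choose a point in each $C_j\cap C_{j+1}$. This gives a concatenation of geodesics $\alpha=\alpha_1\cdots\alpha_m$ from $x$ to $y$ with $\alpha_j\subset\mc N_{2\delta}(C_j)$. Since $4K+2\delta\leq L$, Lemma~\ref{lem:mult} applies, and $[x,y]\subset\mc N_K(\alpha)\subset\mc N_\kappa(Y)$. \qed

\section{Proof of the amalgamation theorem}

We prove Theorem~\ref{amalgam}. Let $M_0$ be an integer for which Theorem~\ref{main} holds for the pair $Q,R$, let $\nu$ be an integer as in Lemma~\ref{lem:common}, and put
\[L=M_0+11\delta,\qquad D=L+4\delta+1,\qquad T=2D+\nu+1 .\]
In this section ``bounded'' means bounded in terms of $Q,R,S,\mc P$ and these constants. We take $M$ larger than the finitely many bounds that occur.

Each $Q'_P\ast_{S_P}R'_P$ is a subgroup of $Q'\ast_SR'$, by normal forms. Let $\widetilde H$ be the quotient of $Q'\ast_SR'$ by the normal closure of the kernels listed in (a), and let $\pi\colon\widetilde H\to H$ be the natural map. The groups $Q'$, $R'$ and $J_P$ embed in $\widetilde H$, and $\widetilde H$ acts on $X$ through $\pi$.

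\begin{claim}
If $h\in\widetilde H\setminus Q'$, then $\dist(Q,hQ)\geq M_0$ in $X$. The same holds for $R'$ and $R$.
\end{claim}

\subsection*{Conclusion of the proof using the claim.}
If $\pi(h)\in Q$, then $h\in Q'$ by the Claim. So $\pi$ is injective and $H\cap Q=Q'$. Likewise $H\cap R=R'$. The Claim now says that $H$ satisfies the hypotheses of Theorem~\ref{main}, which gives the rest of~(b). \qed

\subsection*{Proof of the Claim.}
Let $\mc G$ be the graph whose vertex set is the disjoint union of $\widetilde H/Q'$, $\widetilde H/R'$ and the sets $\widetilde H/J_P$, $P\in\mc P$. We speak of vertices of types $Q$, $R$ and $J$. Two vertices of different types are adjacent if they intersect as cosets. This graph is connected. The \emph{horoball} of the vertex $gJ_P$ is $gB_P$. Assign to the vertices the $2\delta$-quasiconvex sets
\[C_{gQ'}=g\hull(Q),\qquad C_{gR'}=g\hull(R),\qquad C_{gJ_P}=gB_P^T .\]

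\begin{lemma}\label{lem:links}
\begin{enumerate}
\item A vertex of type $J$ that is adjacent to $Q'$ or $R'$, and whose horoball is common, is adjacent to both.
\item Distinct vertices of type $J$ with a common neighbor have distinct horoballs.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $g\in Q'$, $P\in\mc P$, and $gB_P$ is common. By Lemma~\ref{lem:common}, $\dist(1,s^{-1}gP)$ is bounded for some $s\in S$. Hypothesis~(2) gives $g\in SP$, and hence $g\in SQ'_P$. So $gJ_P$ meets $S$, which proves (1). For (2), suppose also that $gB_P=B_{P'}$ with $P'\in\mc P$. Then $P$ and $P'$ are conjugate under $S$, so $P=P'$ and $g\in Q'_P\subset J_P$. The general case follows by translation and symmetry.
\end{proof}

Let $h\in\widetilde H\setminus Q'$. Among the geodesics $v_0,\dots,v_m$ of $\mc G$ from $Q'$ to $hQ'$, choose one with the most vertices of type $J$. Note that $m\geq2$. For $1\leq i\leq m$ define $E_i\subset C_{v_{i-1}}\cap C_{v_i}$ as follows. If neither vertex has type $J$, then $E_i=\pi(v_{i-1}\cap v_i)$, which is a coset of $S$. Otherwise $E_i=C_{v_{i-1}}\cap C_{v_i}$, which is nonempty by Lemma~\ref{lem:common}.

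Fix $x_0\in Q$ and $x_{m+1}\in hQ$. Choose $x_i\in E_i$ and geodesics $\alpha_i=[x_i,x_{i+1}]\subset\mc N_{2\delta}(C_{v_i})$ so as to minimize the total length of those $\alpha_i$ for which $v_i$ is not of type $J$. This minimization, and its use at compatible cusps in Case~3 below, adapt the argument of~\cite{MS}. By Lemma~\ref{lem:broken}, the Claim follows from the next lemma.

\begin{lemma}
$\dist(\alpha_{i-1},\alpha_{i+1})>L$ for $0<i<m$.
\end{lemma}
\begin{proof}
Suppose not. By slimness of quadrilaterals, each point of $\alpha_i$ is within $2\delta$ of $\alpha_{i-1}$ or within $L+2\delta$ of $\alpha_{i+1}$. So some $p\in\alpha_i$ is within $L+2\delta+1$ of both, and thus within $D$ of each of $C_{v_{i-1}}$, $C_{v_i}$, $C_{v_{i+1}}$. Translate so that $1\in v_{i-1}\cap v_i$, and let $g\in v_i\cap v_{i+1}$. The vertices $v_{i-1}$ and $v_{i+1}$ are distinct and not adjacent. Up to reversing the path and exchanging $Q$ with $R$, there are three cases.

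\smallskip
\emph{Case 1: $v_i=J_P$.} Put $B=B_P$. The point $x_{i-1}$ lies in $G$, or at depth at least $T$ in the horoball of $v_{i-2}$, which is not $B$ by Lemma~\ref{lem:links}. If $\alpha_{i-1}$ met $B^{T+4\delta+1}$, it would contain a point of $B$ of depth $T+2\delta$ at distance more than $2\delta$ from $x_i$. That point is within $2\delta$ of a point of $C_{v_{i-1}}\cap B^T=E_i$, contradicting minimality.

Hence $p$ lies in $B$ at depth at most $T+4\delta+D$, and so does $g^{-1}p$. By Lemma~\ref{lem:near}, $p$ is boundedly close to $Q_P$ or $R_P$, according to the type of $v_{i-1}$. Likewise it is boundedly close to $gQ_P$ or $gR_P$, according to the type of $v_{i+1}$. Apply hypothesis~(3) to $g$ or $g^{-1}$. If the two types agree, we get $v_{i-1}=v_{i+1}$. If they differ, we get that $v_{i-1}$ and $v_{i+1}$ are adjacent. Both are contradictions.

\smallskip
\emph{Case 2: $v_i=Q'$, and $v_{i+1}$ has type $J$.} Let $B$ be the horoball of $v_{i+1}$. If $v_{i-1}$ has type $J$, its horoball is also $B$, because $T>D$. This contradicts Lemma~\ref{lem:links}(2). Otherwise $v_{i-1}=R'$. Since $T>2D$, the ball of radius $D$ about $p$ lies in $B$, so $B$ is common. By Lemma~\ref{lem:links}(1), $v_{i+1}$ is adjacent to $v_{i-1}$, a contradiction.

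\smallskip
\emph{Case 3: $v_{i-1}=R'$, $v_i=Q'$ and $v_{i+1}=gR'$.} Here $g\in Q'\setminus S$, and both $p$ and $g^{-1}p$ are within $D$ of $\hull(Q)$ and $\hull(R)$. If $p$ has depth at most $T$, then both are boundedly close to $S$ by Lemma~\ref{lem:near}. So $SgS$ contains an element of bounded length, contrary to hypothesis~(1). Hence $p\in B^T$ for a horoball $B=B_P$, and both $B$ and $g^{-1}B$ are common.

Suppose that $P$ is incompatible. Then $B$ is the horoball of a vertex $w=sJ_{P'}$ with $s\in S$ and $P'\in\mc P$. This vertex is adjacent to $Q'$ and $R'$. By Lemma~\ref{lem:links}(1) applied to $g^{-1}w$, it is also adjacent to $gR'$. Replacing $v_i$ by $w$ gives a geodesic with more vertices of type $J$, a contradiction.

So $S_P$ has finite index in $Q_P$ or in $R_P$. Put $\beta=\alpha_i$ in the first case, and $\beta=\alpha_{i-1}$ otherwise. Let $\gamma$ be the other of these two segments, and write $\beta=[x_i,b]$ and $\gamma=[x_i,c]$. Choose $p_1\in\beta$ and $p_2\in\gamma$ within $D$ of $p$. Both lie in $B^{T-D}$. The point $b$ lies in $G$, or at positive depth in the horoball of $v_{i-2}$. That horoball is not common, by Lemma~\ref{lem:links}(1), because $v_{i-2}$ is adjacent to $R'$ but not to $Q'$. Therefore $[p_1,b]$ contains a point of $B\cap G$. By Lemma~\ref{lem:common}(3), this point is within $\nu$ of some $s\in S=E_i$. Since $x_i$ has depth $0$,
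\begin{align*}
\dist(b,s)+\dist(s,c)&\leq\dist(b,p_1)+\dist(p_2,c)+2D+2\nu\\
&\leq|\beta|+|\gamma|-2(T-D)+2D+2\nu<|\beta|+|\gamma| .
\end{align*}
Replacing $x_i$ by $s$ contradicts minimality.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:join}]
Let $M$ be given by Theorem~\ref{main}. By separability there is a finite index normal subgroup $N$ such that, for each $i$, the elements of $Q_iN$ of length less than $M$ lie in $Q_i$. Put $G'=\bigcap_iQ_iN$, and let $H<G'$ be a virtual join. If $h\in H$ and $\dist(Q_i,hQ_i)<M$, then $Q_ihQ_i\subset Q_iN$ contains an element of length less than $M$, so $h\in Q_i$. The subgroups $H\cap Q_i$ generate $H$ and have finite index in the $Q_i$. Theorem~\ref{main} applies.
\end{proof}

For the rest of the section $G,Q,R$ are as in Corollary~\ref{cor:criterion}, and $S=Q\cap R$. The groups $P$, $Q_P$ and $R_P$ are finitely generated, by \cite[Theorem 9.1]{Hr} and \cite[Proposition 2.29]{Os1}. Finitely generated subgroups of $P$ are separable in $G$, so separable subsets of $P$ are separable in $G$.

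\begin{proposition}\label{prop:exist}
Suppose that $AR_P$ is separable for every $P\in\mc P$ and every finite index subgroup $A<Q_P$. Then for every $M$ there are finite index subgroups $Q'<Q$ and $R'<R$ satisfying hypotheses (1)--(3) of Theorem~\ref{amalgam}.
\end{proposition}
\begin{proof}
Bars denote closures in the profinite completion of $G$, and the letter $N$ denotes finite index normal subgroups of $G$. Let $P\in\mc P$. By~\cite[Corollary 1.6]{MM}, $VP$ is separable for every finitely generated relatively quasiconvex subgroup $V$. An argument of Minasyan~\cite{Mi} then gives
\begin{equation}\label{eq:WZ}
\ov V\cap\ov P=\ov{V_P}.
\end{equation}
Indeed, let $x\in\ov V\cap\ov P$ and put $U=V_P(V\cap N)$. Then $x\in\ov Uv$ for some $v\in V$, and $v\in\ov U\,\ov P\cap G=UP$. So $v\in U$ and $x\in V_P\ov N$. As $N$ is arbitrary, \eqref{eq:WZ} follows.

Next, $SP$ is separable. Let $f\in G\cap\ov S\,\ov P$. Since $QP$ and $RP$ are separable, $fP=qP=rP$ for some $q\in Q$ and $r\in R$. Take $s\in\ov S\cap f\ov P$. By~\eqref{eq:WZ}, $q^{-1}s\in\ov{Q_P}$ and $r^{-1}s\in\ov{R_P}$. Hence $q^{-1}r$ lies in the closure of $Q_PR_P$, and so $q^{-1}r=ab$ with $a\in Q_P$ and $b\in R_P$. Then $qa=rb^{-1}\in S\cap fP$, so $f\in SP$.

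As in~\cite{MM}, we choose $Q'$ first and $R'$ afterwards. Let $F$ be the finite set of elements of length less than $M$. Choose $N_0$ with $F\cap WN_0\subset W$ whenever $W$ is $Q$, $R$ or $SP$ with $P\in\mc P$. Put $Q'=Q\cap SN_0$, and write $Q_P=Q'_PF_P$ with $F_P$ finite. Choose $N_1$, and then $N_2<N_0$, so that for all $P\in\mc P$
\[F_PF\cap Q'_PR_PN_1\subset Q'_PR_P,\qquad Q'N_2\cap P\subset Q'_PN_1 .\]
The second choice is possible by \eqref{eq:WZ} and compactness. Put $R'=R\cap Q'N_2$. The subgroup $Q'N_2<SN_0$ meets $Q$ in $Q'$ and $R$ in $R'$.

Hypotheses (1) and (2), and the first two lines of (3), follow from the choice of $N_0$. For the last line, let $g\in J_P$ satisfy $\dist(Q_P,gR_P)<M$. Then $g\in Q'_PfR_P$ for some $f\in F_PF$. Since $J_P\subset Q'_PN_1$, we get $f\in Q'_PR_PN_1$. So $f$ and $g$ lie in $Q'_PR_P$. As $g\in Q'N_2$, it follows that $g\in Q'_PR'_P$.
\end{proof}

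\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Part (2) follows from Proposition~\ref{prop:exist}. For (1) we use a consequence of normal forms: if $A<Q'$ and $A'<R'$ have the same intersection $C$ with $Q'\cap R'$, then $A\ast_CA'$ embeds in $Q'\ast_{Q'\cap R'}R'$. Taking $A=Q'_P$ and $A'=R'_P$ proves necessity.

For sufficiency, choose for each $P\in\mc P$ finite index subgroups of $Q_P$ and $R_P$ that amalgamate. They are separable, so they contain $Q_P\cap N$ and $R_P\cap N$ for a single finite index normal subgroup $N$ of $G$. Replace $Q$ and $R$ by $Q\cap N$ and $R\cap N$. This does not change the incompatible subgroups, and the old $S$ normalizes the new $Q$ and $R$. So now $\langle Q_P,R_P\rangle=Q_P\ast_{S_P}R_P$ for every incompatible $P$.

Let $A<Q_P$ have finite index. We show that
\[AR_P=\bigcap_U A\langle U,R_P\rangle ,\]
where $U$ ranges over the finite index subgroups of $Q_P$ containing $S_P$. Let $g$ lie in the right side. If $g\notin Q_PR_P$, then a reduced form of $g$ has a syllable $a\in Q_P\setminus S_P$ that is not the first syllable. The double coset $S_PaS_P$ is determined by $g$ and the position, so $a$ lies in every $U$. This contradicts separability of $S_P$. Hence $g\in aR_P$ with $a\in Q_P$, and $a\in AU$ for every $U$. Taking for $U$ the product of $S_P$ with the normal core of $A$ in $Q_P$ gives $a\in AS_P$, as required.

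Each $A\langle U,R_P\rangle$ is a finite union of cosets of a finitely generated subgroup of $P$. So $AR_P$ is separable, and Proposition~\ref{prop:exist} provides $Q'$ and $R'$ satisfying the hypotheses of Theorem~\ref{amalgam}. The maps $Q'_P\ast_{S_P}R'_P\to P$ are injective. Hence $Q'\ast_SR'$ embeds in $G$, with relatively quasiconvex image.
\end{proof}

\section{Examples}\label{sec:last}

We first prove Theorem~\ref{sharp}. We use the following case of the criterion of~\cite{MW}, applied in the coned-off Cayley graph. Let $Q$ be generated by finitely many parabolic subgroups. If word length in $Q$ with respect to their union is bounded linearly by relative word length in $G$, then $Q$ is relatively quasiconvex.

\subsection*{The peripheral subgroups.}
Let $F$ be free on $a_i$, $i\in\mathbb Z/4$, and let
\[\Lambda=\langle a_i\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\rangle\]
be Higman's group~\cite{Hi}. It is infinite. If $a_0$ has finite order in a quotient of $\Lambda$, then so do all the $a_i$, and Higman's argument shows that the quotient is trivial. Put $P=F\times F$ and $b=(a_0,1)$, and let $A<P$ consist of the pairs whose entries have the same image in $\Lambda$. Then $\langle b\rangle$ is a retract of $P$, and $A\cap\langle b\rangle=1$.

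By Platonov and Tavgen~\cite{PT}, $A$ is finitely generated and $A\to P$ induces an isomorphism of profinite completions. Thus homomorphisms from $A$ to finite groups extend to $P$, and $P'A=P$ for every finite index subgroup $P'<P$. We also need:
\begin{equation}\label{eq:fill}
\langle A',b^m\rangle\text{ has finite index in }P\text{ if }[A:A']<\infty\text{ and }m\geq1.
\end{equation}
Indeed, we may assume that $A'=A\cap(F'\times F')$ with $F'$ of finite index in $F$, and that $a_0^m\in F'$. The set of $u\in F'$ with $(u,1)\in\langle A',b^m\rangle$ is a normal subgroup of $F'$. It contains $a_0^m$ and the kernel of the surjection $F'\to\Lambda$, so it is all of $F'$. Hence $\langle A',b^m\rangle=F'\times F'$.

\subsection*{The group.}
Let $\Gamma=\Phi\rtimes\langle t\rangle$ be the figure-eight knot group. Here $\Phi$ is free on $x,y$, and $t$ acts on $H_1(\Phi)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The group $\Gamma$ is hyperbolic relative to its cusp subgroup $P_0$. The subgroups $\langle x\rangle$ and $\langle y\rangle$ are maximal cyclic and loxodromic. They are not conjugate, since the invariant form $p^2-pq-q^2$ on $H_1(\Phi)$ takes the values $1$ and $-1$ on $x$ and $y$. So they may be added to the peripheral structure~\cite{Os2}. Take three copies $(P_i,A_i,b_i)$ of $(P,A,b)$ and put
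\[G_0=P_1\ast_{b_1=x}\Gamma\ast_{y=b_2}P_2,\qquad G=G_0\ast P_3 .\]
The group $G$ is torsion-free, and it is hyperbolic relative to $P_0,\dots,P_3$ by~\cite[Theorem 0.1]{Da}.

To see that $G$ is residually finite it suffices to treat $G_0$. For $i=1,2$, write $P_i=E_i\rtimes\langle b_i\rangle$ and let $N_i$ be normal of finite index in $P_i$. Cyclic subgroups of $\Gamma$ are separable~\cite{AH}, so any small enough finite index normal subgroup $N$ of $\Gamma$ satisfies $N\cap\langle b_i\rangle<N_i$. Then $(E_i\cap N_i)(N\cap\langle b_i\rangle)$ is normal in $P_i$. Dividing $P_1,\Gamma,P_2$ by these subgroups and $N$ maps $G_0$ onto an amalgam of finite groups, which is residually finite. A given reduced word stays reduced if the $N_i$, and then $N$, are small enough.

Let $\chi\colon G\to\mathbb Z$ send $t$ to $1$ and kill $\Phi,P_1,P_2,P_3$.

\begin{lemma}\label{lem:notqc}
If $H<\ker\chi$ contains a finite index subgroup of $\Phi$, then $H$ is not relatively quasiconvex.
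\end{lemma}
\begin{proof}
Let $\Phi'<H$ be characteristic of finite index in $\Phi$. It contains powers of $x$ and $y$, so it is not parabolic, and it contains a loxodromic element $g$. There is $c$ such that, for each $u\in G$ and all large $j$, a geodesic $[g^{-j}u,g^ju]$ passes within $c$ of $1$. Take $u=t^{-k}$ and translate by $t^k$. Since $t^kg^{\pm j}t^{-k}\in\Phi'$, every $t^k$ is within $c$ of $\hull(H)$. But $\chi$ is bounded on bounded neighborhoods of $H$.
\end{proof}

\subsection*{The first pair.}
Put $Q_1=\langle P_1,A_2\rangle$ and $R_1=\langle A_1,P_2\rangle$. An alternating word of length $m$ in $P_1$ and $A_2$ is reduced in the splitting of $G$ over $\langle y\rangle$. Each of the relative generators $x,y,t$, and each $P_i$, lies in a factor of this splitting. So the word has relative length at least $m$. Hence $Q_1=P_1\ast A_2$ is relatively quasiconvex, and its parabolic elements are conjugate in $Q_1$ into $P_1$ or $A_2$. Distinct maximal parabolic subgroups of $G$ meet trivially. Thus a conjugate of $P_0$, $P_1$ or $P_3$ either lies in $Q_1$ or meets it trivially. The symmetric statements hold for $R_1$ and $P_2$. In particular, the parabolic subgroups are compatible.

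Let $Q'<Q_1$ and $R'<R_1$ have finite index. Regard $Q_1$ and $R_1$ as subgroups of the abstract free product $W=P_1\ast P_2$. Their homomorphisms to finite groups extend to $W$. So $W$ has a finite index normal subgroup $N$ with $N\cap Q_1<Q'$ and $N\cap R_1<R'$. The subgroup $U=\langle N\cap Q_1,N\cap R_1\rangle$ of $W$ is normalized by $V=A_1\ast A_2$. The subgroup $UV$ contains $(N\cap P_i)A_i=P_i$ for $i=1,2$, so $UV=W$. As $U\supset N\cap V$, the index of $U$ in $W$ is finite. The image of $W$ in $G$ contains $\Phi$, so $\langle Q',R'\rangle$ contains a finite index subgroup of $\Phi$. Lemma~\ref{lem:notqc} applies.

\subsection*{The second pair.}
Write $b=b_3$, and put $Q_2=\langle Q_1,A_3,bR_1b^{-1}\rangle$ and $R_2=\langle b\rangle$. The group $R_2$ is parabolic, and it is separable because it is a retract of a residually finite group. Since $b\notin A_3$, the syllables from $Q_1$ and $R_1$ in a reduced word of $Q_1\ast A_3\ast bR_1b^{-1}$ are exactly the $G_0$-syllables of its normal form in $G_0\ast P_3$. So $Q_2$ is this free product, it satisfies the criterion above, and $Q_2\cap R_2=A_3\cap\langle b\rangle=1$.

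Let $H$ be a virtual join of $Q_2$ and $R_2$. It contains a finite index normal subgroup $Q'$ of $Q_2$ and, by~\eqref{eq:fill}, a finite index subgroup $P'$ of $P_3$. Write $b^{-1}=pa$ with $p\in P'$ and $a\in A_3$. Then $H$ contains $pQ'p^{-1}=b^{-1}Q'b$. So $H$ contains finite index subgroups of both $Q_1$ and $R_1$, and hence one of $\Phi$. Lemma~\ref{lem:notqc} applies again. This proves Theorem~\ref{sharp}. \qed

\subsection*{The hypotheses of Theorem~\ref{amalgam}.}
The constant $M$ must depend on $S$. Otherwise the theorem would apply to $Q_1\cap N$ and $R_1\cap N$, for a finite index normal subgroup $N<G$ with no short nontrivial elements. This would give a relatively quasiconvex virtual join of the first pair.

Hypothesis (2) cannot be omitted, even when $Q'$ and $R'$ have compatible parabolic subgroups. Let $G=\mathbb Z^3\ast F(x,y)$, where $\mathbb Z^3=\langle a,b,c\rangle$ is peripheral. The subgroups $Q=\langle a,x,y\rangle$ and $R=\langle b,xc,yc^2\rangle$ are retracts, hence relatively quasiconvex. Every nontrivial element of $R$ has a nontrivial syllable in $\langle b,c\rangle$, so $Q\cap R=1$. Put
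\[q_1=xa^k,\quad q_2=ya^{2k},\quad r_1=xcb^k,\quad r_2=yc^2b^{2k}.\]
The free groups $Q'=\langle q_1,q_2\rangle$ and $R'=\langle r_1,r_2\rangle$ meet every parabolic subgroup trivially, so (3) holds. Each of their nontrivial elements has a syllable that is a nonzero power of $a^k$ or $cb^k$, so (1) holds for large $k$. Yet $(q_1^{-1}r_1)^2=q_2^{-1}r_2$, and $Q'\ast R'\to G$ is not injective.

\end{document}
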